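\documentclass[12pt,oneside,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm,parskip}
\usepackage[margin=2.4cm]{geometry}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{conjecture}[theorem]{Conjecture}

\def\sl{\mathfrak{sl}}
\def\Z{\mathbb{Z}}
\def\C{\mathbb{C}}
\def\ba{\mathbf{a}}
\DeclareMathOperator{\hgt}{ht}
\DeclareMathOperator{\lk}{lk}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\ord}{ord}

\begin{document}

\title[A rank barrier for the surgery formula]{Large color $R$-matrices for $\sl_N$ and a rank barrier for the surgery formula}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We construct $F_K^{\sl_N}$ for positive braid knots and all $N$, and study when the higher rank surgery formula for $\hat Z$ converges. It always converges for slopes $p/r$ with $-r/p>CN^2$. We prove that the order $N^2$ is sharp for an infinite family of knots that includes the $(-2,3,7)$-pretzel. For these knots the formula therefore diverges at every fixed slope once $N$ is large, in contrast with torus knots. We also determine, in every rank, the exact quadratic growth rate of the $q$-degrees of their series.
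\end{abstract}
\maketitle

\section{Introduction}

The $q$-series $\hat Z$ of Gukov, Pei, Putrov and Vafa \cite{GPPV} are expected to be Euler characteristics of a homology theory for 3-manifolds. For negative definite plumbed manifolds they are defined in every rank \cite{Park20}. The main route from there to hyperbolic manifolds is Dehn surgery. Gukov and Manolescu \cite{GM} proposed a series $F_K$ that resums the Melvin--Morton--Rozansky expansion of a knot $K$, together with a formula expressing $\hat Z(S^3_{p/r}(K))$ in terms of it. Park extended both proposals to higher rank.

To state the formula, let $D(x)=\prod_{\alpha>0}(x^{\alpha/2}-x^{-\alpha/2})$ be the Weyl denominator of $\sl_N$. For $p\neq0$ and $r>0$ write
\begin{equation}\label{eq:balanced}
\sum_{s\in S_N}(-1)^sF_K^{\sl_N}(sx,q)=\sum_uF_u(q)\,x^u,\qquad D(x^{1/r})\sum_uF_u(q)\,x^u=\sum_uG_u(q)\,x^u .
\end{equation}

\begin{conjecture}[Surgery formula, \cite{GM,Park20}]
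Whenever the sum
\begin{equation}\label{eq:surgery}
\sum_u G_u(q)\,q^{-\frac{r}{2p}(u,u)}
\end{equation}
converges, its subsums over the finitely many classes of $ru$ modulo $p$ times the root lattice are, up to normalization, the series $\hat Z^{\sl_N}_b(S^3_{p/r}(K))$.
\end{conjecture}

Here convergence means that the order in $q$ of the terms tends to $+\infty$. With this formula as motivation, Gruen and San Mart\'in Su\'arez \cite{GS} constructed $F_K^{\sl_3}$ for positive braid knots and proposed an extension to $\sl_N$. Our first step is such an extension.

\begin{theorem}[$F_K$ for $\sl_N$]\label{thm:exist}
Let $K$ be a positive braid knot or, more generally, the closure of a braid that is admissible in the sense of Section~\ref{sec:orbits}. For every $N$, formula \eqref{eq:F} defines a knot invariant $F_K^{\sl_N}$, which is a monomial times an element of $\Z[q^{\pm1/2}][[x_1,\dots,x_{N-1}]]$. We have $F_K^{\sl_N}(x,e^h)=\sum_jR_j(x)h^j$ with $R_j$ rational and regular at $x=1$, and
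\[
\sum_jR_j(q^{-\lambda-\rho})\,h^j=D(q^\rho)\,J_\lambda(K)
\]
for every dominant weight $\lambda$, where $J_\lambda$ is the colored $\sl_N$ invariant.
\end{theorem}

This statement is the expected one, and our proof adapts the method of Rozansky \cite{Roz} and Park \cite{ParkLC}. Our main concern is whether these series give $\hat Z$. For $N=2$ and a positive braid knot, \eqref{eq:surgery} converges at every negative slope. For positive torus knots the same is true in every rank, by Park's closed formula \cite{Park20}. One might hope for a range of slopes independent of $N$, which a large $N$ limit of $\hat Z$ would require. We show that there is in general no such range.

Let $\Omega\in B_n$ be the full twist. We call $\beta=\Omega^kw$ \emph{twisted alternating} if
\begin{itemize}
\item $n\ge3$, and $w$ is a word in $\sigma_1,\sigma_2^{-1},\sigma_3,\sigma_4^{-1},\dots$ containing each of these $n-1$ letters,
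\item $kn$ is even and larger than the number of negative letters of $w$,
\item the closure of $\beta$ is a knot.
\end{itemize}
Such a braid is positive as soon as $k$ is at least the number of negative letters. For example, $\Omega^2\sigma_1\sigma_2^{-1}\in B_3$ is positive, and its closure is the hyperbolic $(-2,3,7)$-pretzel knot.

\begin{theorem}[Rank barrier]\label{thm:barrier}
The following hold with constants $c,C,N_0>0$ that depend only on the braid.
\begin{enumerate}
\item If $K$ is the closure of an admissible braid, then \eqref{eq:surgery} converges whenever $-r/p>CN^2$.
\item If $K$ is the closure of a twisted alternating braid and $N\ge N_0$, then \eqref{eq:surgery} diverges whenever $-r/p<cN^2$. The orders of its terms are then unbounded below.
\end{enumerate}
The same statements hold for convergence in $q^{-1}$, with $r/p$ in place of $-r/p$. In particular, for a twisted alternating knot and any fixed slope, the surgery formula converges neither in $q$ nor in $q^{-1}$ once $N$ is large.
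\end{theorem}

The reason is a formula for $F_K^{\sl_N}$ as a sum over closed orbits associated with the braid. An orbit $\gamma$ has a degree $d(\gamma)$, and two orbits have a linking number $\lk(\gamma,\gamma')$. A \emph{configuration} $\ba=\sum_i\alpha_i\Gamma_i$ attaches a finite sum of orbits $\Gamma_i$ to each simple root $\alpha_i$. Its weight and its energy are
\begin{equation}\label{eq:energy}
\mu(\ba)=\sum_id(\Gamma_i)\,\alpha_i,\qquad E(\ba)=\frac12\sum_{i,j}(\alpha_i,\alpha_j)\lk(\Gamma_i,\Gamma_j).
\end{equation}

\begin{theorem}[Growth of $q$-degrees]\label{thm:growth}
For a twisted alternating knot and every $N\ge2$,
\[
\kappa_N^-:=\liminf_{|u|\to\infty}\frac{\ord_qF_u}{|u|^2}=\inf_{\ba\ne0}\frac{E(\ba)}{|\mu(\ba)|^2},\qquad
\kappa_N^+:=\limsup_{|u|\to\infty}\frac{\deg_qF_u}{|u|^2}=\sup_{\ba\ne0}\frac{E(\ba)}{|\mu(\ba)|^2}.
\]
For large $N$, both $\kappa_N^+$ and $-\kappa_N^-$ lie between two positive multiples of $N^2$.
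\end{theorem}

For $N=2$ these numbers give the $F_K$-slopes of Orland, San Mart\'in Su\'arez, Saunders-A'Court and Svoboda, who asked which slopes $F_K$ selects \cite{OSSS}. For our knots the answer is the extreme values of $\lk(\Gamma,\Gamma)/d(\Gamma)^2$. In large rank a new effect appears. Neighbouring simple roots can carry different orbits, so that $E$ is large while $\mu$ is nearly a null vector of the Cartan matrix.

The orbit formula is a higher rank analogue of Park's count of flow loops \cite{Park26}, which uses the knot holders of Birman and Williams \cite{BW}. The main difficulty is to show that terms of extreme energy do not cancel. Signs come from the antipode, from a quantum dimension, from the factor $D(x^{1/r})$ and from the sum over the Weyl group. We control all four for twisted alternating braids. We do not prove divergence for all hyperbolic knots.

\subsection*{Paper outline}
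Section~\ref{sec:pre} recalls what we need about Verma modules. In Section~\ref{sec:R} we compute the $R$-matrix, derive the orbit formula and prove Theorem~\ref{thm:exist}. Section~\ref{sec:alt} contains the proofs of Theorems~\ref{thm:barrier} and~\ref{thm:growth}. Section~\ref{sec:ex} works out examples, and Section~\ref{sec:rem} discusses other knots.

\subsection*{Conventions}
We normalize $(\alpha_i,\alpha_i)=2$ and let $Q_+=\sum_i\Z_{\ge0}\alpha_i$. For $u=\sum u_i\alpha_i$ we call the $u_i$ the coordinates of $u$ and put
\[
|u|^2=(u,u),\qquad \hgt u=\sum u_i=(\rho,u),\qquad x^u=\prod x_i^{u_i}.
\]
The substitution $x=q^v$ means $x^u=q^{(v,u)}$. The least eigenvalue of the Cartan matrix is $2-2\cos(\pi/N)\ge4/N^2$, so
\begin{equation}\label{eq:cartan}
\textstyle\sum_iu_i^2\le\frac14N^2|u|^2.
\end{equation}
Constants $C,C_0,C_1$ do not depend on $N$. Implied constants in $O(\cdot)$ and $o(\cdot)$ may.

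\section{Prerequisites}\label{sec:pre}

\subsection{Verma modules}
Let $H$ be the negative part of $U_q(\sl_N)$, generated by $F_1,\dots,F_{N-1}$ and graded by $Q_+$. It is a braided Hopf algebra with primitive generators, for the braiding that multiplies $H_\mu\otimes H_\nu$ by $q^{(\mu,\nu)/2}$ and exchanges the factors \cite{Lus}. Concretely, the coproduct distributes the letters of a word between two tensor factors in all possible ways. The antipode $S$ reverses a word and multiplies it by $-1$ for each letter. In both cases every pair of letters $F_i,F_j$ whose order is reversed contributes $q^{(\alpha_i,\alpha_j)/2}$. Thus
\begin{equation}\label{eq:S}
S^{\pm1}|_{H_\mu}=(-1)^{\hgt\mu}\,q^{\pm(|\mu|^2/4-\hgt\mu/2)}\,*,
\end{equation}
where $*$ is the anti-automorphism fixing the $F_i$. The map $*$ permutes the canonical basis \cite[Theorem 14.4.3]{Lus}, so
\begin{equation}\label{eq:star}
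0\le\tr(*\,|H_\mu)\le\dim H_\mu .
\end{equation}
The Hilbert series of $H$ is $\prod_{\alpha>0}(1-x^\alpha)^{-1}$.

The Verma module $M_\lambda=Hv$ is free of rank one over $H$. Put $x=q^{-\lambda-\rho}$, and let $\psi$ be the automorphism of $H$ acting on $H_\mu$ by $q^{-(\lambda,\mu)/2}=x^{\mu/2}q^{\hgt\mu/2}$. For any weight module $Y$, the action on $M_\lambda\otimes Y$ satisfies
\begin{equation}\label{eq:action}
e\cdot(v\otimes y)=e_{(1)}v\otimes\psi(e_{(2)})y,\qquad ev\otimes y=e_{(1)}\cdot\big(v\otimes\psi S(e_{(2)})y\big).
\end{equation}
The second identity follows from the first and the antipode axiom. In particular $M_\lambda\otimes Y$ is freely generated over $H$ by $v\otimes Y$.

\subsection{Quantum knot invariants}
The universal $R$-matrix gives an action of $B_n$ on $M_\lambda^{\otimes n}$ that commutes with $U_q(\sl_N)$. Since $v$ is a highest weight vector, the braiding sends $v\otimes ev$ to $q^{(\lambda,\lambda)/2}\psi(e)v\otimes v$. The ribbon twist acts on $M_\lambda$ by $\theta_\lambda=q^{(\lambda,\lambda+2\rho)/2}$.

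Let $V_\lambda$ be the irreducible module with dominant highest weight $\lambda$, and let $\mathbf y$ act on the weight space $u$ by $y^u$. If $\beta\in B_n$ has writhe $\mathsf w$ and closure $K$, then
\[
J_\lambda(K)=\theta_\lambda^{-\mathsf w}\tr\big(\mathbf y\beta\,|\,V_\lambda^{\otimes n}\big)\big|_{y=q^\rho}.
\]

\section{The large color \texorpdfstring{$R$}{R}-matrix}\label{sec:R}

\subsection{Action on coinvariants}
Let $W=M_\lambda^{\otimes n}/\sum_iF_iM_\lambda^{\otimes n}$. By \eqref{eq:action}, the map
\[
e_1\otimes\dots\otimes e_{n-1}\longmapsto v\otimes e_1\cdot\big(v\otimes e_2\cdot(v\otimes\cdots\otimes e_{n-1}v)\big)
\]
identifies $H^{\otimes(n-1)}$ with $W=\bigoplus_{\nu\in Q_+}W_\nu$. On $W$ we divide each $\sigma_i$ by $q^{(\lambda,\lambda)/2}$. The result is a Hopf algebra version of the reduced Burau matrix; compare the unreduced $R$-matrices of Garoufalidis and Kashaev \cite{GK}.

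\begin{lemma}\label{lem:R}
For $\epsilon=\pm1$, the letter $\sigma_i^\epsilon$ acts on the factors $i-1,i,i+1$ of $H^{\otimes(n-1)}$ by
\begin{equation}\label{eq:R}
a\otimes e\otimes b\longmapsto\sum a\,\psi^\epsilon(e')\otimes\psi^{2\epsilon}S^\epsilon(e'')\otimes\psi^\epsilon(e''')\,b .
\end{equation}
The sum runs over all distributions of the letters of $e$ into three words, with a factor $q^{\epsilon(\alpha_j,\alpha_l)/2}$ for each pair $F_j,F_l$ whose order is reversed. For $i=1$ the word $e'$ must be empty, and for $i=n-1$ the word $e'''$ must be empty. The full twist acts on $W_\nu$ by $x^{n\nu}q^{|\nu|^2/2+(n-1)\hgt\nu}$.
\end{lemma}

\begin{proof}
By \eqref{eq:action}, the normalized braiding of the first two factors sends $v\otimes e\cdot(v\otimes y)$ to
\[
\psi(e_{(1)})v\otimes v\otimes\psi(e_{(2)})y=\psi(e_{(1)})\cdot\Big(v\otimes\psi^2S(e_{(2)})\cdot\big(v\otimes\psi(e_{(3)})y\big)\Big).
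\]
The braiding is $H$-linear, so this gives \eqref{eq:R} for $\epsilon=1$. At the two ends $H$ acts through its counit.

By the antipode axiom, the inverse map sends $a\otimes e\otimes b$ to $a\,\psi S(f_{(1)})\otimes f_{(2)}\otimes\psi S(f_{(3)})\,b$, where $f=\psi^{-2}S^{-1}e$. Here every pair of letters is reversed once with exponent $-1$, and possibly once more with exponent $+1$. This is \eqref{eq:R} for $\epsilon=-1$. Finally, $\Omega$ acts on $W_\nu$ by $\theta_{n\lambda-\nu}\theta_\lambda^{-n}q^{-n(n-1)(\lambda,\lambda)/2}$, which is the stated scalar.
\end{proof}

From now on $x$ is a formal variable in these formulas.

\subsection{Orbits}\label{sec:orbits}
Fix a presentation $\beta=\Omega^kw$ with $k\ge0$ and $w$ a nonempty word. Repeat $w$ periodically, reading one letter per unit of time. A \emph{path} moves among the positions $1,\dots,n-1$ as follows. At the letter $\sigma_i^\epsilon$, a path at a position other than $i$ waits, with weight $0$. A path at position $i$ either \emph{flips} and stays at $i$, with weight $\epsilon$, or moves to a neighbouring position, with weight $\epsilon/2$.

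An \emph{orbit} $\gamma$ is a primitive closed path, up to shifts by whole periods of $w$. A closed path covering $\gamma$ exactly $j$ times is identified with $j\gamma$. Let $\ell(\gamma)$ be the number of periods that $\gamma$ takes, let $f(\gamma)$ be the total weight of its flips, and put
\[
d(\gamma)=kn\,\ell(\gamma)+(\text{total weight of }\gamma)\in\Z .
\]
The $\ell(\gamma)$ bi-infinite paths that cover $\gamma$ are its \emph{strands}.

At each time we order all strands from left to right. Strands are first ordered by position. Strands at the same position whose last steps differ are ordered by their previous positions. Strands with the same last step keep their previous order, unless that step is a flip, which reverses it. Distinct strands have distinct pasts, so this is a total order.

If the letter at time $t$ has sign $\epsilon$, put $c_t(a,b)=\epsilon$ when it reverses the order of the strands $a,b$, or when $a=b$ flips. Otherwise put $c_t(a,b)=0$. Define
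\[
\lk(\gamma,\gamma')=k\,\ell(\gamma)\ell(\gamma')+\frac12\sum_t\sum_{a,b}c_t(a,b),
\]
where $t$ runs over one period and $a,b$ run over the strands of $\gamma,\gamma'$. We extend $\ell,f,d$ linearly and $\lk$ bilinearly. Clearly $|\lk(\gamma,\gamma')|\le C\ell(\gamma)\ell(\gamma')$.

We call $\beta$ \emph{admissible} if its closure is a knot and $d(\gamma)>0$ for every orbit. Decomposing into simple cycles then gives $\ell\le Cd$. A positive word whose closure is a knot is admissible: it contains every generator, so no orbit waits forever.

We write a configuration as $\ba=\sum_i\alpha_i\Gamma_i=\sum_\gamma\ba_\gamma\gamma$ with $\ba_\gamma\in Q_+$. In addition to \eqref{eq:energy}, put
\begin{gather*}
\nu(\ba)=\sum_\gamma\ell(\gamma)\ba_\gamma,\qquad
L(\ba)=\sum_\gamma\big(d(\gamma)-k\ell(\gamma)-\tfrac12f(\gamma)\big)\hgt\ba_\gamma,\\
\operatorname{sgn}(\ba)=\prod_\gamma(-1)^{f(\gamma)\hgt\ba_\gamma},\qquad
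c(\ba)=\prod_\gamma\tr\big(*^{f(\gamma)}\,|\,H_{\ba_\gamma}\big).
\end{gather*}
By \eqref{eq:star}, $c(\ba)\ge0$. For an admissible braid, the number of orbits grows at most exponentially with $d$. Hence $\prod_\gamma\prod_{\alpha>0}(1-e^{-C_0d(\gamma)\hgt\alpha})^{-1}$ converges for some $C_0$ independent of $N$. This gives the first of the two bounds
\begin{equation}\label{eq:bounds}
\sum_{\mu(\ba)=\mu}c(\ba)=O(e^{C_0\hgt\mu}),\qquad |E(\ba)|\le C\sum_i\mu(\ba)_i^2 .
\end{equation}
The second follows from $|\lk(\Gamma_i,\Gamma_j)|\le Cd(\Gamma_i)d(\Gamma_j)$.

\subsection{The trace as a sum over orbits}

\begin{proposition}\label{prop:orbit}
For every $\nu\in Q_+$,
\[
\tr(\beta\,|\,W_\nu)=\sum_{\nu(\ba)=\nu}\operatorname{sgn}(\ba)\,c(\ba)\,x^{\mu(\ba)}\,q^{E(\ba)+L(\ba)} .
\]
\end{proposition}

\begin{proof}
The terms involving $k$ are the scalar in Lemma~\ref{lem:R}, so assume $k=0$. Let $W^j_t$ be the tensor product of one copy of $H$ for each path of length $j$ ending at time $t$, ordered by the rule above. Thus $W^0_t=W$. Let $\mathsf m:W^{j+1}_t\to W^j_t$ multiply the factors whose paths differ only in their first step; these factors are adjacent.

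Define $\mathsf d:W^j_t\to W^{j+1}_{t+1}$ by letting every letter $F_l$ extend its path by one step in all possible ways. A step of weight $s$ applies $\psi^{2s}$ to the letter, a flip also contributes $-1$, and each pair $F_l,F_{l'}$ whose order is reversed contributes $q^{\epsilon(\alpha_l,\alpha_{l'})/2}$. This map is a composite of coproducts, powers of $\psi$ and $S$, and braidings or their inverses, so it is well defined. The description on words shows that $\mathsf{md}=\mathsf{dm}$ as maps $W^{j+1}_t\to W^{j+1}_{t+1}$.

For $j=0$, the map $\mathsf{md}$ is \eqref{eq:R}. By cyclicity, the trace in degree $\nu$ of the product of the maps $\mathsf{md}$ over one period is the same for $j$ and $j+1$. We may therefore compute it for large $j$.

Expand this trace according to the degree of every tensor factor at every stage. In a nonzero term these degrees form a $Q_+$-valued circulation on the graph whose vertices and edges are the paths of lengths $j$ and $j+1$, with time taken modulo the period. Such a circulation is a sum of cycles, and they come from orbits with $\ell\le\hgt\nu$. There are finitely many of these orbits, and for large $j$ they give pairwise disjoint simple cycles. So the circulations correspond bijectively to the configurations with $\nu(\ba)=\nu$.

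On disjoint simple cycles no word is split or merged. Going once around $\gamma$ applies $\psi^{2d(\gamma)}S^{f(\gamma)}$ to $H_{\ba_\gamma}$. Each crossing of sign $\epsilon$ between distinct strands of $\gamma$ and $\gamma'$ contributes $q^{\epsilon(\ba_\gamma,\ba_{\gamma'})/2}$. Now use \eqref{eq:S}.
\end{proof}

For an admissible braid we define
\begin{equation}\label{eq:F}
\begin{split}
F_K^{\sl_N}(x,q)={}&x^{(\mathsf w-n)\rho}q^{(\mathsf w-n+1)|\rho|^2}\sum_{\ba}\operatorname{sgn}(\ba)\,c(\ba)\,x^{\mu(\ba)}\,q^{E(\ba)+L(\ba)-\hgt\nu(\ba)}\\
&\hspace{10em}\times\prod_{\alpha>0}\Big(1-x^{n\alpha}q^{(\nu(\ba)+(n-1)\rho,\,\alpha)}\Big).
\end{split}
\end{equation}
Only finitely many configurations contribute to each power of $x$.

\subsection{Proof of Theorem \ref{thm:exist}}
Let $B(t)$ be the reduced Burau matrix of $\beta$, and put
\[
\Psi(x,y)=x^{\mathsf w\rho}q^{\mathsf w|\rho|^2}y^{-(n-1)\rho}\sum_\nu y^{-\nu}\tr(\beta\,|\,W_\nu).
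\]

\begin{lemma}\label{lem:rational}
At $q=e^h$, each coefficient of $h^j$ in $\Psi$ is a Laurent polynomial divided by a power of $\prod_{\alpha>0}\det(1-y^{-\alpha}B(x^\alpha))$.
\end{lemma}

\begin{proof}
We transpose all operators. The graded dual of the $h$-adic form of $H$ is a flat deformation of the polynomial algebra $\C[\mathcal N]$, where $\mathcal N\subset SL_N$ is a maximal unipotent subgroup. By the Hochschild--Kostant--Rosenberg theorem, we can identify it with $\C[\mathcal N][[h]]$, preserving weights, so that each order of the product is bidifferential.

Let $\phi=\sum h^j\phi_j$ be a homomorphism between two such products. By induction, $b\mapsto\phi_j(ab)-\phi_0(a)\phi_j(b)$ is a differential operator along $\phi_0$, of order bounded independently of $a$. So $\phi_j$ is a finite sum of operators $b\mapsto P\,\phi_0(\partial^Ib)$. The braiding and $\psi$ have this form by inspection. The argument then applies to the coproduct and to $S^{\pm1}$, which are homomorphisms to the braided tensor square and to the braided opposite algebras.

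Each order of $\beta$, composed with the grading operator $y^{-\nu}$, is therefore a finite sum of operators $b\mapsto P\cdot(\partial^Ib)\circ g$. Here $g$ is the polynomial self-map of $\mathcal N^{n-1}$ obtained at $h=0$. It fixes the origin, and by \eqref{eq:R} its linear part is $\bigoplus_\alpha y^{-\alpha}B(x^\alpha)$. In coordinates $\zeta$, the trace of such an operator is
\[
\partial_s^I\Big|_{s=0}\sum_J[\zeta^J]\,P(\zeta)\,(s+g(\zeta))^J=\partial_s^I\Big|_{s=0}\frac{P(\zeta(s))}{\det\big(1-g'(\zeta(s))\big)},\qquad\zeta(s)=s+g(\zeta(s)),
\]
by Lagrange--Good inversion \cite{Good}. Its only denominator is a power of $\det(1-g'(0))$.
\end{proof}

Since $K$ is a knot, $\det(1-tB(1))=1+t+\dots+t^{n-1}$. So the rational functions in Lemma~\ref{lem:rational} are regular at $x=y=1$.

Put $\Lambda=\lambda+\rho$. The module $M_\lambda^{\otimes n}$ is free over $H$ and $\beta$ is $H$-linear, so
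\[
D(y)\,\theta_\lambda^{-\mathsf w}\tr(\mathbf y\beta\,|\,M_\lambda^{\otimes n})=y^{n\Lambda}\,\Psi(q^{-\Lambda},y).
\]
The permutation of $\beta$ is an $n$-cycle. Multiplying the $R$-matrix factors along $K$ thus gives a weight zero element $U\in U(\sl_N)[y^{\pm1}][[h]]$ such that $\tr(\mathbf y\beta|V^{\otimes n})=\tr(\mathbf y^nU|V)$ for all highest weight modules $V$. The right side is additive in $V$. Applying $[V_\lambda]=\sum_s(-1)^s[M_{s\Lambda-\rho}]$, we get
\begin{equation}\label{eq:BGG}
D(y)\,\theta_\lambda^{-\mathsf w}\tr(\mathbf y\beta\,|\,V_\lambda^{\otimes n})=\sum_s(-1)^sy^{ns\Lambda}\,\Psi(q^{-s\Lambda},y).
\end{equation}
At each order in $h$, the function $\Psi(q^{-s\Lambda},y)$ is polynomial in $\Lambda$ and rational in $y$. The left side of \eqref{eq:BGG} is anti-invariant in $y$, and the exponentials $\Lambda\mapsto y^{ns\Lambda}$ are linearly independent over polynomials. Hence $\Psi(sx,sy)=\Psi(x,y)$. Setting $y=q^\rho$ in \eqref{eq:BGG} now gives
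\[
D(q^\rho)J_\lambda(K)=\sum_s(-1)^sx^{-ns\rho}\,\Psi(x,q^{s\rho})\Big|_{x=q^{-\Lambda}} .
\]
Let $\sum R_j(x)h^j$ be the sum on the right, before substituting for $x$. By admissibility, the monomials $x^\mu y^{-\nu}$ in the sum defining $\Psi$ satisfy $\nu_i\le C\mu_i$. So we may expand at $x=0$ and substitute $y=q^{s\rho}$ term by term. Proposition~\ref{prop:orbit} and the Weyl denominator formula turn the result into \eqref{eq:F}.

Finally, the $J_\lambda(K)$ determine the Taylor series of each $R_j$ at $x=1$. They therefore determine \eqref{eq:F}, which is thus a knot invariant. \qed

\section{Twisted alternating braids}\label{sec:alt}

In this section $\beta=\Omega^kw$ is twisted alternating unless stated otherwise.

\subsection{Signs and two special orbits}
Moves from position $j$ to $j+1$ and moves from $j+1$ to $j$ occur at letters of opposite signs. Their weights cancel along a closed path, so
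\begin{equation}\label{eq:parity}
d(\gamma)=kn\,\ell(\gamma)+f(\gamma).
\end{equation}
It follows that $\beta$ is admissible. Since $kn$ is even, it also follows that
\begin{equation}\label{eq:sign}
\operatorname{sgn}(\ba)=(-1)^{\hgt\mu(\ba)} .
\end{equation}
This disposes of the signs coming from the antipode. The same absence of cancellation makes the Burau estimate for entropy sharp at $t=-1$ \cite{BB}. The other signs will be controlled by two orbits, which behave like the braid axis and like the knot.

\begin{lemma}\label{lem:special}
There are orbits $\gamma_A$ and $\gamma_K$ such that $\ell(\gamma_A)=1$, $d(\gamma_A)=kn$ and, for every orbit $\gamma$,
\[
\lk(\gamma_A,\gamma)=k\,\ell(\gamma),\qquad\lk(\gamma_K,\gamma)=d(\gamma).
\]
\end{lemma}

\begin{proof}
Let $\gamma_A$ move from position $1$ to position $2$ at each opportunity, and back at each opportunity. It has $\ell=1$ and no flips. At a positive crossing with $\gamma_A$, a strand passes from its right to its left, and at a negative crossing it passes the other way. The number of strands of $\gamma$ to the left of $\gamma_A$ is periodic, so the signed number of crossings is zero.

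For $\gamma_K$, give each of the $n$ strings of the periodic braid $\cdots ww\cdots$ a companion path. When the string is in place $j$, its companion is at position $j-1$ or $j$, according to whether the next letter involving that string is $\sigma_{j-1}^{\pm1}$ or $\sigma_j^{\pm1}$. Call it a right companion in the first case and a left companion in the second. At the letter $\sigma_i^\epsilon$ there is one companion of each kind at position $i$. The left one either flips and becomes a right companion, or moves right and remains a left companion. The right one behaves symmetrically. As the closure is a knot and $n\ge3$, the $n$ companions are distinct and form one orbit $\gamma_K$.

A left companion is the leftmost strand at its position, and a right companion is the rightmost. Indeed, a strand lying beyond a companion must have made the same last step and have been beyond it before that step. It would then have the same past as the companion, which is impossible.

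Consequently, for any strand $b$ at position $i$, the sum of $c_t(a,b)$ over the two companions $a$ is $2\epsilon$ if $b$ flips and $\epsilon$ if $b$ moves. This also holds when $b$ is one of the two companions. The sum is twice the weight of the step of $b$, so $\lk(\gamma_K,\gamma)=d(\gamma)$.
\end{proof}

Put $d_K=d(\gamma_K)$. For $\mu=\mu(\ba)$ and any $\eta$, Lemma~\ref{lem:special} gives
\begin{equation}\label{eq:addK}
E(\ba+\eta\gamma_K)-E(\ba)=\frac{|\mu+d_K\eta|^2-|\mu|^2}{2d_K}.
\end{equation}

\subsection{Detours}
Since $w$ contains every generator, every position can be reached from every other, and every orbit meets a letter at which it has a choice of steps. So for each based orbit $\gamma$ we can fix a \emph{detour}: a closed path $X$ with the same base point that leaves $\gamma$ during the first turn. Distinct words in $\gamma$ and $X$ are distinct paths.

\begin{lemma}\label{lem:shadow}
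Let $\Gamma$ be a concatenation of $j$ copies of $\gamma$ and $M\ge1$ copies of $X$, in any order. Then $|\lk(\Gamma-j\gamma,\gamma')|\le CM\ell(\gamma')$ for every orbit $\gamma'$, where $C$ depends only on $\beta$ and $X$.
\end{lemma}

\begin{proof}
To compute $\lk(\Gamma,\gamma')$, follow one strand $a$ once around $\Gamma$ and add its crossings with all strands $b$ of $\gamma'$. The copies of $X$ contribute at most $CM\ell(\gamma')$, including their share of the term $k\ell\ell$. The rest of $\Gamma$ consists of at most $M$ runs, on each of which $a$ follows a strand $a'$ of $\gamma$.

While $b$ makes the same steps as $a$ and $a'$, both $c_t(a,b)$ and $c_t(a',b)$ just record flips. Once $b$ has made a different step, it is on the same side of $a$ and of $a'$ for the rest of the run. So $c_t(a,b)\ne c_t(a',b)$ at most once per run for each $b$.
\end{proof}

We will evaluate at $q=e^{z/m}$, with $z$ a fixed real number and $m\to\infty$. For $A>0$ and a real weight $\xi$, put
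\[
\omega_\xi(\ba)=\exp\Big(\frac{zE(\ba)-A\,|\mu(\ba)-m\xi|^2}{m}\Big),\qquad Z_\xi=\sum_{\ba\in\mathcal C_m}c(\ba)\,\omega_\xi(\ba),
\]
where $\mathcal C_m$ is the finite set of configurations for which all coordinates of $\mu$ are at most $2m$. The next lemma says that many turns around a special orbit are always outweighed by nearby orbits with detours.

\begin{lemma}\label{lem:insert}
There is $\delta=\delta(z)>0$, independent of $N$, $A$ and $\xi$, with the following property. Let $\gamma\in\{\gamma_A,\gamma_K\}$. Let $\eta=\eta(m)\in Q_+$ have each coordinate either zero or bounded below by a fixed positive multiple of $m$. Then
\[
\sum_{\ba\,:\,\ba+\eta\gamma\in\mathcal C_m}c(\ba)\,\omega_\xi(\ba+\eta\gamma)\le e^{-\delta\hgt\eta+o(m)}Z_\xi .
\]
\end{lemma}

\begin{proof}
Replacing the detour $X$ by a power, assume $d(X)=b\,d(\gamma)$ for an integer $b$. Let $J\ge2$ be an integer to be chosen. For each $i$ with $\eta_i\ne0$, cut the path $\gamma^{\eta_i}$ into blocks $\gamma^b$ and a remainder. Replace $M_i=\lfloor\eta_i/bJ\rfloor$ of the blocks by $X$. This gives at least $J^{M_i}$ closed paths $\Gamma_i$, all with $d(\Gamma_i)=\eta_id(\gamma)$. Put
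\[
\ba'=\ba+\sum_i\alpha_i\Gamma_i,\qquad\ba''=\ba+\eta\gamma,
\]
so that $\mu(\ba')=\mu(\ba'')$.

The support of $\ba$ has $O(m)$ orbits, and any one orbit underlies $O(m)$ of the paths $\Gamma_i$. So for large $m$ and at least half of the choices, the orbits underlying the $\Gamma_i$ are distinct and lie outside the support of $\ba$. For these choices $c(\ba')=c(\ba)$, because $H_{j\alpha_i}$ is one-dimensional and fixed by $*$. Each $\ba'$ arises from at most $m^{O(1)}$ choices of $\ba$ and $(\Gamma_i)$.

The difference $E(\ba')-E(\ba'')$ is half the bilinear pairing of $\ba'-\ba''$ with $\ba'+\ba''$. Each row of the Cartan matrix has absolute sum at most $4$, and all coordinates of $\nu(\ba')$ and $\nu(\ba'')$ are at most $Cm$. Lemma~\ref{lem:shadow} therefore gives
\[
|E(\ba')-E(\ba'')|\le C_1m\sum_iM_i,
\]
with $C_1$ independent of $N$ and $J$. Thus $Z_\xi$ is at least $m^{-O(1)}\prod_i(Je^{-C_1|z|})^{M_i}$ times the sum in the statement. Take $J=\lceil e^{C_1|z|+1}\rceil$, and let $\delta$ be the smaller of the two resulting values of $1/bJ$.
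\end{proof}

\subsection{Extreme terms do not cancel}
A \emph{real configuration} is a finite combination of the $\alpha_i\gamma$ with non-negative real coefficients. The functions $\mu$ and $E$ extend to real configurations.

\begin{proposition}\label{prop:main}
Let $\ba_0$ be a real configuration such that $\xi=\mu(\ba_0)$ has coordinates at most $1$ and $(\xi,\alpha_i)>0$ for all $i$. Let $z\ne0$ and $\varepsilon>0$. Then for all large $m$ there is $u$ with $|u-m\xi|\le2\varepsilon m$ and
\[
|F_u(e^{z/m})|\ge e^{mzE(\ba_0)-o(m)} .
\]
If $|z|(\xi,\alpha_i)<\delta(z)/4$ for all $i$, the same holds with $G_u$ in place of $F_u$, for every $r$.
\end{proposition}

\begin{proof}
Put $R(x)=1$ in the first case and $R(x)=D(x^{1/r})$ in the second. In both cases the series in question is $\sum_s\pm(RF_K^{\sl_N})(sx)$. We may shrink $\varepsilon$. We choose $\varepsilon$ small, then $A$ large, and then let $m\to\infty$. Call a quantity \emph{negligible} if it is at most $e^{-c'm}Z_\xi$ for some $c'>0$, and measure sets of configurations by $\sum c(\ba)\omega_\xi(\ba)$.

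\emph{Step 1: a lower bound for $Z_\xi$.} Replace each term $a\,\alpha_i\gamma$ of $\ba_0$ by $\alpha_i\,(\gamma^jX)$, where $X$ is a detour for $\gamma$ and $j=am+O(1)$. For large $j$ these paths are primitive, and we can arrange that their lengths are distinct. The resulting configuration has $c=1$ and $\mu=m\xi+O(1)$. By Lemma~\ref{lem:shadow} it has $E=m^2E(\ba_0)+O(m)$. Hence
\begin{equation}\label{eq:Zlower}
Z_\xi\ge e^{mzE(\ba_0)-O(1)} .
\end{equation}
By \eqref{eq:bounds} and \eqref{eq:Zlower}, the part of $\mathcal C_m$ where $|\mu-m\xi|>\varepsilon m$ is negligible once $A$ is large.

\emph{Step 2: the other Weyl chambers.} Let $s\ne1$. We claim that
\begin{equation}\label{eq:weyl}
\sum_{|\mu(\ba)-ms\xi|\le3\varepsilon m}c(\ba)\,\omega_{s\xi}(\ba)\quad\text{is negligible.}
\end{equation}
Since $\xi$ is regular and dominant, $\xi-s\xi$ is nonzero and has non-negative coordinates. Let $\eta$ be $m(\xi-s\xi)/d_K$ with its coordinates rounded down. For $\ba$ in the sum we have $\ba+\eta\gamma_K\in\mathcal C_m$. As $|s\xi|=|\xi|$, equation \eqref{eq:addK} gives
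\[
\omega_\xi(\ba+\eta\gamma_K)\ge e^{-O(\varepsilon)m-O(1)}\,\omega_{s\xi}(\ba),
\]
where the constant in $O(\varepsilon)$ does not depend on $A$. For small $\varepsilon$, the claim follows from Lemma~\ref{lem:insert}.

\emph{Step 3: two strict inequalities.} Put $t(u)=2A(\xi-u/m)$. For $\ba$ with $|\mu-m\xi|\le\varepsilon m$, write $t=t(\mu)$ and define
\[
\tau_{A,i}=kn\,(t,\alpha_i)+\frac{kz}{m}(\nu,\alpha_i),\qquad\tau_{K,i}=d_K\,(t,\alpha_i)+\frac zm(\mu,\alpha_i).
\]
By Lemma~\ref{lem:special}, for $\bullet\in\{A,K\}$ we have
\[
\omega_\xi(\ba+j\alpha_i\gamma_\bullet)=\omega_\xi(\ba)\exp\big(j\tau_{\bullet,i}+O(j^2/m)\big).
\]
Apply Lemma~\ref{lem:insert} with $\eta=j\alpha_i$ and $j=\lfloor\varepsilon'm\rfloor$, for a sufficiently small $\varepsilon'>0$. It shows that the set where $\tau_{\bullet,i}>-\delta/2$ is negligible.

Call $\ba$ \emph{good} if $|\mu-m\xi|\le\varepsilon m$ and all $\tau_{\bullet,i}\le-\delta/2$. We have shown that the good configurations carry $(1-o(1))Z_\xi$. In the second case, the extra hypothesis and the bound on $\tau_{K,i}$ show that for small $\varepsilon$ every good configuration also satisfies
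\begin{equation}\label{eq:tneg}
(t,\alpha_i)\le-\delta/(4d_K)\quad\text{for all }i.
\end{equation}

\emph{Step 4: a test function.} Let $\chi_t$ be the evaluation $x^v\mapsto e^{(t,v)-\sqrt{-1}\,\pi\hgt v}$. Let $\mathcal T$ be the set of $t$ with $|t|\le2A\varepsilon$, subject in the second case to \eqref{eq:tneg}. The function $\chi_t(x^{(\mathsf w-n)\rho}R)$ has no zeros on the compact set $\mathcal T$. Choose a continuous function $\varphi$, supported in $|t|\le4A\varepsilon$, that equals its reciprocal on $\mathcal T$.

Let $\Sigma_m$ be the number obtained from our series by setting $q=e^{z/m}$ and replacing
\[
x^u\longmapsto\varphi(t(u))\,e^{-\sqrt{-1}\,\pi\hgt u}\,e^{-A|u-m\xi|^2/m}.
\]
This is a finite sum, over $|u-m\xi|\le2\varepsilon m$.

In $RF_K^{\sl_N}$, a configuration contributes $c(\ba)$ times a bounded number of monomials of the form $\pm x^{\mu+O(1)}q^{E+O(1+|\mu|)}$. So the terms with $s\ne1$ are negligible by \eqref{eq:weyl}. The terms with $s=1$ that come from configurations that are not good are negligible by Steps 1 and 3.

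By \eqref{eq:F}, \eqref{eq:sign} and the choice of $\varphi$, a good configuration contributes
\[
c(\ba)\,\omega_\xi(\ba)\,e^{z(L(\ba)-\hgt\nu)/m}\Big(\prod_{\alpha>0}(1-Y^\alpha)+o(1)\Big),\qquad Y^{\alpha_i}=(-1)^ne^{\tau_{A,i}/k},
\]
with a uniform $o(1)$. The numbers $Y^\alpha$ are real, and $|Y^\alpha|\le e^{-\delta/2k}$. Also $L(\ba)-\hgt\nu=O(m)$. So the real part of this contribution is at least a fixed positive multiple of $c(\ba)\omega_\xi(\ba)$.

It follows that $|\Sigma_m|\ge e^{-O(1)}Z_\xi$. But $\Sigma_m$ is a sum of $O(m^{N-1})$ coefficients of our series, each multiplied by a bounded number. The proposition follows from \eqref{eq:Zlower}.
\end{proof}

If $u$ is dominant then $\hgt su\le\hgt u$ for all $s$. By \eqref{eq:bounds}, the absolute values of the coefficients of $F_u$, or of $G_u$, then have sum $O(e^{C_0\hgt u})$. So for small $\varepsilon$ and large $m$, the polynomial given by Proposition~\ref{prop:main} contains a monomial $q^j$ with
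\begin{equation}\label{eq:monomial}
\frac{zj}{m^2}\ge zE(\ba_0)-C_0\hgt\xi-O(\varepsilon).
\end{equation}

\subsection{Proof of Theorems \ref{thm:barrier} and \ref{thm:growth}}

\emph{Upper bounds.} For any admissible braid, every monomial of $F_u$ or $G_u$ has exponent $E(\ba)+O(1+|u|)$ for some $\ba$ with $|\mu(\ba)|=|u|+O(1)$. By \eqref{eq:cartan} and \eqref{eq:bounds}, $|E(\ba)|\le CN^2|\mu(\ba)|^2$. This proves Theorem~\ref{thm:barrier}(1). It also shows that $\kappa_N^\pm$ lie between the infimum and the supremum in Theorem~\ref{thm:growth}, and that $|\kappa_N^\pm|\le CN^2$.

\emph{Exact growth.} Let $\ba\ne0$. Adding a real multiple $\eta\gamma_K$, where $\eta$ has non-negative coordinates, replaces $\mu(\ba)$ by its dominant Weyl conjugate. By \eqref{eq:addK} this changes neither $E$ nor $|\mu|$. Now add a small multiple of $\rho\gamma_K$ and rescale. We obtain a real configuration $\ba_0$ as in Proposition~\ref{prop:main}, whose ratio $E/|\mu|^2$ is arbitrarily close to that of $\ba$. Letting $\varepsilon\to0$ and $z\to\pm\infty$ in \eqref{eq:monomial} gives
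\[
\kappa_N^-\le E(\ba_0)/|\mu(\ba_0)|^2\le\kappa_N^+ .
\]
This proves the two equalities of Theorem~\ref{thm:growth}.

\emph{Configurations of large energy.} Let $\gamma_+$ and $\gamma_-$ be the orbits that stay at positions $1$ and $2$ respectively, and put $f_\pm=f(\gamma_\pm)$. Then $f_+>0>f_->-kn$, and
\[
d(\gamma_\pm)=kn+f_\pm,\qquad\lk(\gamma_\pm,\gamma_\pm)=k+\tfrac12f_\pm .
\]
Normalize $\Gamma_\pm=\gamma_\pm/d(\gamma_\pm)$ and $\Gamma_A=\gamma_A/kn$ to have degree $1$. By Lemma~\ref{lem:special},
\[
b_\pm:=\lk(\Gamma_\pm-\Gamma_A,\Gamma_\pm-\Gamma_A)=\frac{kf_\pm\,(f_\pm+kn^2/2)}{(kn)^2(kn+f_\pm)^2}.
\]
Thus $b_+>0>b_-$. For $N\ge3$ put
\[
\ba_\pm=\sum_{i\text{ odd}}\sin\frac{\pi i}N\;\alpha_i\Gamma_\pm+\sum_{i\text{ even}}\sin\frac{\pi i}N\;\alpha_i\Gamma_A .
\]
The weight $\xi=\mu(\ba_\pm)$ is the lowest eigenvector of the Cartan matrix. We have $0<(\xi,\alpha_i)\le\pi^2/N^2$ and $\hgt\xi\le N$. The sum of $\xi_i^2$ over odd $i$, and over even $i$, equals $N/4$, and $\sum_i\xi_i\xi_{i+1}=\frac N2\cos\frac\pi N$. Therefore
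\begin{equation}\label{eq:sine}
|\xi|^2=N\Big(1-\cos\frac\pi N\Big)\le\frac{\pi^2}{2N},\qquad E(\ba_\pm)=\frac N4\,b_\pm+\frac12\lk(\Gamma_\pm,\Gamma_A)\,|\xi|^2 .
\end{equation}
So $\pm E(\ba_\pm)/|\xi|^2$ is at least a positive multiple of $N^2$ for large $N$. This completes the proof of Theorem~\ref{thm:growth}.

\emph{Divergence.} Fix $z<0$ with $C_0/|z|\le|b_-|/16$. This choice does not depend on $N$, and hence neither does $\delta(z)$. Choose $N_0\ge3$ so that for $N\ge N_0$ we have $|z|\pi^2/N^2<\delta(z)/4$ and $E(\ba_-)\le-3|b_-|N/16$.

Then Proposition~\ref{prop:main} applies to $G_u$ with $\ba_0=\ba_-$. By \eqref{eq:monomial}, for all large $m$ there is $u$ with
\[
\ord_qG_u\le-m^2\Big(\frac{|b_-|N}8-O(\varepsilon)\Big),\qquad|u|^2\le m^2\Big(\frac{\pi^2}{2N}+O(\varepsilon)\Big).
\]
Suppose that $-r/p<|b_-|N^2/(4\pi^2)$. The corresponding term of \eqref{eq:surgery} then has order at most $-m^2(|b_-|N/16-O(\varepsilon))$. For small $\varepsilon$ this tends to $-\infty$, which proves Theorem~\ref{thm:barrier}(2). For the statement in $q^{-1}$, use $\ba_+$ and $z>0$. \qed

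\section{Examples}\label{sec:ex}

\subsection{Trefoil}
For $\beta=\sigma_1^3$ there is a single orbit, with $\ell=1$, $d=f=3$ and $\lk=3/2$. Up to its leading monomial, \eqref{eq:F} reads
\[
\sum_{\nu\in Q_+}(-1)^{\hgt\nu}\tr(*\,|H_\nu)\,x^{3\nu}q^{\frac34|\nu|^2+\frac12\hgt\nu}\prod_{\alpha>0}\big(1-x^{2\alpha}q^{(\nu+\rho,\alpha)}\big).
\]

\subsection{The \texorpdfstring{$(-2,3,7)$}{(-2,3,7)}-pretzel}
For $\beta=\Omega^2\sigma_1\sigma_2^{-1}$, the orbits $\gamma_+,\gamma_A,\gamma_-$ have degrees $7,6,5$ and self-linking numbers $\frac52,2,\frac32$. Equation \eqref{eq:sine} gives
\[
\kappa_N^-\le\frac1{30}-\frac1{225\,(1-\cos(\pi/N))}\qquad(N\ge3).
\]
This is negative for $N\ge7$. So although the knot is a positive braid knot, its series $F_K^{\sl_7}$ contains powers of $q$ that are unbounded in both directions. For $N\ge25$ the bound is less than $-\frac12$, so it outweighs the factor $q^{|u|^2/2}$ supplied by $(-1)$-surgery.

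\subsection{Comparison with previous work}
For $N=2$ the trefoil series begins $1-qx^2-q^2x^3+q^5x^5$, as in \cite{GM}. For $N=3$, dividing by $\prod_\alpha(1-x^\alpha)$ gives
\[
1+x_1+x_2+2x_1x_2+(1-q)(x_1^2+x_2^2)+\cdots .
\]
This agrees with the reduced series of \cite{GS}, whose variables are related to ours by $x_1=(qx)^{-1}$ and $x_2=(qy)^{-1}$.

For the pretzel and $N=2$, the sums $\Gamma=2\gamma_++\gamma_A$ and $\Gamma=2\gamma_-+\gamma_A$ have $d(\Gamma)^2/\lk(\Gamma,\Gamma)=20$ and $16$. Both numbers are boundary slopes of this knot \cite{HO}, as the slope conjecture of \cite{OSSS} would lead one to expect.

\section{Remarks on other knots}\label{sec:rem}

The orbit formula and Theorem~\ref{thm:barrier}(1) hold for every admissible braid. The lower bounds use \eqref{eq:sign}, which fails for a general braid. Configurations of equal weight and energy can then have opposite signs, and we do not know how to exclude their cancellation. We expect the conclusion of Theorem~\ref{thm:barrier}(2) for every hyperbolic fibered knot.

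Our results concern the surgery formula, and do not say that $\hat Z^{\sl_N}$ fails to exist for these manifolds. They do show that, already for surgeries on positive braid knots, a definition valid in all ranks cannot be obtained by applying the formula term by term.

\end{document}
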